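\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ugamma}{\underline{\gamma}}
\newcommand{\ogamma}{\overline{\gamma}}
\newcommand{\ubeta}{\underline{\beta}}
\newcommand{\obeta}{\overline{\beta}}

\title{Convex Hulls of Single-Product Relaxations\\ of the Pooling Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the set obtained from the $pq$-formulation of the pooling problem by keeping one product together with all of its pools and inputs. For one attribute, we give an explicit second-order cone formulation of its convex hull. The formulation has size $O(n^3)$, where $n$ is the number of paths to the product, and needs no assumption on the data. This generalizes the single-pool theorem of Luedtke, D'Ambrosio, Linderoth, and Schweiger in both of the directions they proposed. We then examine how much more of the problem can be kept. With one pool, the hull has a second-order cone formulation under arbitrary linear constraints, although its size can be superpolynomial in the number of attributes. With two pools, there may be no such formulation of any size. Three attributes suffice for this, and so do three supply limits. With many pools, there may be no semidefinite formulation. The case of exactly two attributes remains open.
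\end{abstract}

\section{Introduction}\label{sec:intro}

In the pooling problem of Haverly \cite{Haverly}, raw materials flow from inputs to products, either directly or through intermediate pools, and each product must meet limits on the concentration of certain attributes. A pool sends the same blend to every product it serves, and this makes the problem bilinear. Global solvers therefore depend on convex relaxations, most often the McCormick relaxation of the $pq$-formulation \cite{QG,TS}.

Luedtke, D'Ambrosio, Linderoth, and Schweiger \cite{LDLS} strengthened this relaxation by isolating one product, one attribute, and one pool, and merging all other flow into a by-pass. They found the convex hull of the resulting five-variable set under sign conditions on the data. They also proposed two extensions: to keep the individual inputs, and to keep several pools. Our goal is to carry out both extensions at once, and to find out how much further one can go. For the set associated with one product, we prove the following.
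\begin{enumerate}
\item With one attribute and any number of pools and inputs, the convex hull has an explicit second-order cone (SOC) formulation of cubic size (Theorem~\ref{thm:main}).
\item An SOC formulation also exists for one pool under arbitrary linear constraints, and for one attribute under arbitrary linear constraints on the pool throughputs (Theorem~\ref{thm:edges}). For one pool and $K$ attributes, its size may have to be $2^{\Omega(\sqrt K)}$ (Theorem~\ref{thm:size}).
\item With two pools, an SOC formulation need not exist. It fails to exist in an instance with three attributes, and in an instance with no attribute and three supply limits (Theorem~\ref{thm:nosoc}). With enough pools and attributes, even a semidefinite formulation need not exist (Theorem~\ref{thm:nosdp}).
\end{enumerate}
Hence the hull has an SOC formulation for all instances with $m$ pools if and only if $m\le 1$. In terms of the number of attributes our classification has one gap, since we do not settle two attributes with several pools.

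After a review of related work, Section~\ref{sec:formulation} defines the sets of interest and Section~\ref{sec:relax} presents the conic relaxations. Section~\ref{sec:hull} proves that they give the convex hull. The negative results are in Section~\ref{sec:limits}, and Section~\ref{sec:conclusions} concludes.

\subsection{Literature Review}

The inequalities of \cite{LDLS} have been implemented in a global solver by Ceccon and Misener \cite{CM}. Santana and Dey \cite{SD} proved that the solutions of one quadratic equation in a polytope have an SOC representable convex hull, by a construction of exponential size. Their theorem covers the five-variable set of \cite{LDLS}, but the sets studied here have many bilinear equations. Dey, Kocuk, and Santana \cite{DKS} convexified a nonnegative rank-one matrix under several kinds of side constraints and applied this to one pool at a time; see also \cite{JK}. Bounded bilinear terms are treated in \cite{CMZ}, and bounded products with a common variable in \cite{OY}. We know of no earlier hull description in which several pools are linked by a quality constraint.

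Our positive results follow the plan used in \cite{DKS,SD}: locate the extreme points on simple pieces, and then combine the pieces as in disjunctive programming \cite{Balas}. The matrices that linearize our fractional terms are of the kind used by He, Liu, and Tawarmalani \cite{HLT}.

Our negative results rest on the factorization theorem of Gouveia, Parrilo, and Thomas \cite{GPT}. Fawzi \cite{Fawzi} and Averkov \cite{Averkov} obtained obstructions to SOC representability from neighborliness, and Scheiderer \cite{SchPlane} gave an algebraic criterion. We use a test on Hessians, which exploits the same property of $2\times2$ matrices as \cite{Fawzi}. Theorem~\ref{thm:nosdp} applies Scheiderer's local sum-of-squares obstruction \cite{SchShadows}. Theorem~\ref{thm:size} combines an encoding of binary variables due to Matsui \cite{Matsui} with a lower bound of Fawzi and Parrilo \cite{FP}.

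\medskip\noindent
{\bf Notation.} We write $\one$ for the all-ones vector and $e_i$ for a unit vector. For a symmetric matrix, $M\succeq0$ means positive semidefinite and $M\ge0$ means entrywise nonnegative. A \emph{semidefinite formulation} of a set is an expression of it as $\pi(\mathcal L\cap\mathcal K)$, where $\pi$ is linear, $\mathcal L$ is an affine subspace, and $\mathcal K$ is a finite product of positive semidefinite cones. It is an \emph{SOC formulation} if every factor has order at most two, and its \emph{size} is the number of factors. This agrees with the usual notion, because every second-order cone can be built from three-dimensional ones \cite{BN}. Linear images and affine sections of a set inherit a formulation with the same $\mathcal K$.

\section{Mathematical Formulation and Relaxation}\label{sec:formulation}

In the $pq$-formulation, $q_{i\ell}$ is the share of input $i$ in pool $\ell$, $x_{\ell j}$ is the flow from pool $\ell$ to product $j$, and $w_{i\ell j}$ is the flow along the path $i,\ell,j$. We treat a direct arc from an input to a product as a pool with one input. The variables are nonnegative and satisfy
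\[
\sum_i q_{i\ell}=1,\qquad w_{i\ell j}=q_{i\ell}x_{\ell j},\qquad
\sum_\ell x_{\ell j}\le C_j,\qquad \sum_{i,\ell}\gamma_{kij}w_{i\ell j}\le0,
\]
together with linear capacity limits on inputs, pools, and arcs. Here $C_j>0$ is the capacity of product $j$, and $\gamma_{kij}$ is the amount by which attribute $k$ of input $i$ exceeds its limit at product $j$.

Fix a product and drop its index. We call each path to the product a \emph{stream}. The set $N$ of streams has $n$ elements and is partitioned into the sets $N_\ell$ of streams through pool $\ell$. A pool is \emph{proper} if $|N_\ell|\ge2$. Whenever we count pools, we count only the proper ones. For $w\in\R^N$, let $w_{[\ell]}$ agree with $w$ on $N_\ell$ and vanish elsewhere. Put $x_\ell(w)=\one^\top w_{[\ell]}$ and $x(w)=(x_\ell(w))_\ell$. The set of pool compositions is
\[
Q=\{q\in\R^N_+ : x_\ell(q)=1\text{ for all }\ell\}.
\]
For a polytope $P\subseteq\R^N_+$ of admissible flows, the \emph{single-product set} is the compact set
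\begin{equation}\label{eq:S}
S(P)=\{(q,w)\in Q\times P : w_{[\ell]}=x_\ell(w)\,q_{[\ell]}\text{ for all }\ell\}.
\end{equation}
Its projection onto $w$ is just $P$. The difficulty lies in retaining $q$, which is what ties the products together. After scaling the product capacity to one, $K$ attributes give the polytope
\[
P_\Gamma=\{w\in\R^N_+ : \one^\top w\le1,\ \Gamma w\le0\},\qquad \Gamma\in\R^{K\times N}.
\]
When $K=1$ and $\Gamma=\gamma^\top$, we write $P_\gamma$.

The set studied in \cite{LDLS} is
\[
T=\{(x,u,y,z,t) : u=xt,\ y+u\le0,\ x+z\le1,\ \ubeta z\le y\le\obeta z,\ x,z\ge0,\ \ugamma\le t\le\ogamma\}.
\]
Take one pool with streams $1,2$, two direct arcs $3,4$, and $\gamma=(\ugamma,\ogamma,\ubeta,\obeta)$. Then $T$ is the image of $S(P_\gamma)$ under the linear map
\begin{equation}\label{eq:agg}
x=w_1+w_2,\quad u=\ugamma w_1+\ogamma w_2,\quad y=\ubeta w_3+\obeta w_4,\quad z=w_3+w_4,\quad t=\ugamma q_1+\ogamma q_2 .
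\end{equation}
The main theorems of \cite{LDLS} describe $\conv(T)$ in these five variables when $\ubeta<0<\obeta$ and $\ugamma<\ogamma$ are both nonzero.

\section{Strong Conic Relaxations}\label{sec:relax}

We give two formulations with auxiliary variables. The first is specific to $P_\gamma$, and the second is defined for every polytope.

\subsection{One Attribute}

A \emph{block} of pool $\ell$ is a two-element subset of $N_\ell$, or $N_\ell$ itself if $|N_\ell|=1$. Let $\mathcal A$ be the set of pairs $(B,j)$ in which $B$ is a block of some pool and $j$ is a stream outside that pool with $\gamma_j\ne0$. For each pair we introduce vectors $a^{Bj},b^{Bj}\in\R^N$ and a symmetric $N\times N$ matrix $M^{Bj}$ that vanishes outside $B\times B$. We also introduce $v\in\R^N$. Let $R_\gamma$ be the projection onto $(q,w)$ of the system
\begin{subequations}\label{eq:R}
\begin{align}
&M^{Bj}\succeq0,\quad M^{Bj}\ge0,\quad a^{Bj}=M^{Bj}\one,\quad b^{Bj}=-M^{Bj}\gamma/\gamma_j\ge0 &&\text{for }(B,j)\in\mathcal A,\label{eq:Ra}\\
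&v\ge0,\quad \gamma^\top v_{[\ell]}\le0 &&\text{for all }\ell,\label{eq:Rb}\\
&w=v+\sum_{(B,j)\in\mathcal A}\bigl(a^{Bj}+(\one^\top b^{Bj})\,e_j\bigr),\label{eq:Rc}\\
&q-w\ge\sum_{(B,j)\in\mathcal A}\bigl(b^{Bj}+(\one^\top a^{Bj})\,e_j\bigr),\label{eq:Rd}\\
&q\in Q,\quad \one^\top w\le1.\label{eq:Re}
\end{align}
\end{subequations}
The vector $v$ accounts for solutions in which one pool supplies the whole product. The matrix $M^{Bj}$ accounts for those in which a blend of the streams in $B$ is balanced against stream $j$. The system has size $O(n^3)$. Its nonlinear constraints are at most
\begin{equation}\label{eq:count}
\sum_\ell\binom{|N_\ell|}{2}\,(n-|N_\ell|)
\end{equation}
rotated second-order cone constraints of the form $M_{ii'}^2\le M_{ii}M_{i'i'}$.

\subsection{General Linear Constraints}

Pool $\ell$ is \emph{idle} at $w\in\R^N_+$ if $w_{[\ell]}=0$, and \emph{mixing} if $w_{[\ell]}$ has at least two positive entries. Let $\bar q(w)$ be the sum of $w_{[\ell]}/x_\ell(w)$ over the pools that are not idle.

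The support of $w$ is constant on the relative interior of a face of $P$. We call an edge $E=[v,v']$ of $P$ \emph{curved} if exactly one pool $\ell$ is mixing on its relative interior, and both $x_\ell(v)$ and $x_\ell(v')$ are positive. For such an edge, put
\[
V^E=(v\ \ v'),\qquad W^E=(v_{[\ell]}\ \ v'_{[\ell]}),\qquad \xi^E=(x_\ell(v),x_\ell(v'))^\top,
\]
and let $c^E$ be the sum of the $e_i$ over all $i\notin N_\ell$ with $v_i+v'_i>0$. We introduce a scalar $\lambda_v$ for each vertex $v$ and a symmetric $2\times2$ matrix $M^E$ for each curved edge $E$. Let $R(P)$ be the projection onto $(q,w)$ of the system
\begin{subequations}\label{eq:RP}
\begin{align}
&q\in Q,\quad \lambda_v\ge0,\quad M^E\succeq0,\quad M^E\ge0,\quad \sum_v\lambda_v+\sum_E\one^\top M^E\xi^E=1,\\
&w=\sum_v\lambda_v\,v+\sum_E V^EM^E\xi^E,\\
&q\ge\sum_v\lambda_v\,\bar q(v)+\sum_E\bigl(W^EM^E\one+(\one^\top M^E\xi^E)\,c^E\bigr).
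\end{align}
\end{subequations}
If $P$ is given by $w\ge0$ and $r$ further inequalities, then it has at most $\binom{n+r}{r}$ vertices and $\binom{n+r}{r+1}$ edges. So \eqref{eq:RP} has polynomial size for fixed $r$.

\section{Convex Hull Analysis}\label{sec:hull}

We state the results first. The lemmas on which they depend follow in Sections~\ref{sec:prelim}--\ref{sec:pfedges}.

\begin{theorem}\label{thm:main}
For every partition of $N$ into pools and every $\gamma\in\R^N$, we have $\conv(S(P_\gamma))=R_\gamma$.
\end{theorem}

\begin{proof}
A compact convex set is the convex hull of its extreme points, and $R_\gamma$ is convex. Hence Lemma~\ref{lem:in1} gives $\conv(S(P_\gamma))\subseteq R_\gamma$. Lemma~\ref{lem:out1} gives the reverse inclusion.
\end{proof}

\begin{corollary}\label{cor:T}
For all $\ugamma\le\ogamma$ and $\ubeta\le\obeta$, the set $\conv(T)$ is the image under \eqref{eq:agg} of the system \eqref{eq:R} with at most two nonlinear constraints. For the analogous set with a by-pass and $m$ pools, each with its own variables $(x_\ell,u_\ell,t_\ell)$, at most $2m^2$ nonlinear constraints suffice.
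\end{corollary}

\begin{proof}
Give each pool two streams and the by-pass two direct arcs, as in \eqref{eq:agg}. Convex hulls commute with linear maps, and \eqref{eq:count} equals $2m^2$.
\end{proof}

In \cite{LDLS}, one of the two nonlinear inequalities for $\conv(T)$ had to be enforced by cutting planes. At the price of auxiliary variables, Corollary~\ref{cor:T} gives a formulation that a conic solver accepts directly.

\begin{theorem}\label{thm:edges}
Let $P\subseteq\R^N_+$ be a polytope. Assume that there is at most one proper pool, or that
\begin{equation}\label{eq:oneatt}
P=\{w\in\R^N_+ : (x(w),\gamma^\top w)\in X\}
\end{equation}
for a vector $\gamma$ and a polyhedron $X$. Then $\conv(S(P))=R(P)$.
\end{theorem}

\begin{proof}
Under either assumption at most one pool is mixing at an extreme point, by part 2 of Lemma~\ref{lem:ext} in the second case. So Lemma~\ref{lem:in2} gives $\conv(S(P))\subseteq R(P)$. Lemma~\ref{lem:out2} gives the reverse inclusion.
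\end{proof}

The form \eqref{eq:oneatt} allows lower and upper limits on one attribute, bounds on demand, pool capacities, and capacities on the arcs entering the product.

\subsection{Preliminary Results}\label{sec:prelim}

The first lemma locates the extreme points.

\begin{lemma}\label{lem:ext}
Let $(q,w)$ be an extreme point of $\conv(S(P))$, and let $F$ be the smallest face of $P$ containing $w$.
\begin{enumerate}
\item The dimension of $F$ is at most the number of pools that are mixing at $w$.
\item If $P$ has the form \eqref{eq:oneatt}, then at most one pool is mixing at $w$, and such a pool has exactly two streams with positive flow.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $(q,w)\in S(P)$. Suppose that $w\pm d\in P$ and that $x_\ell(d)=0$ for every mixing pool. We claim that $d=0$. Let $d'$ be the sum of $d_{[\ell]}/x_\ell(w)$ over the mixing pools. For a mixing pool,
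\[
(q\pm d')_{[\ell]}=(w\pm d)_{[\ell]}/x_\ell(w\pm d).
\]
Since $P\subseteq\R^N_+$, the support of $d$ lies in that of $w$. So an idle pool stays idle, and a pool that uses a single stream uses no other. The equation in \eqref{eq:S} therefore still holds for these pools. Thus $(q\pm d',w\pm d)\in S(P)$, and extremality gives $d=0$.

1. The point $w$ is in the relative interior of $F$. If $\dim F$ exceeded the number of mixing pools, some small nonzero $d$ parallel to $F$ would contradict the claim.

2. If the assertion fails, the vectors $d$ supported in the support of $w$ with $x(d)=0$ form a space of dimension at least two. This space contains a nonzero $d$ with $\gamma^\top d=0$, and a small multiple of it contradicts the claim.
\end{proof}

The composition of an idle pool is arbitrary. The next lemma lets us leave it unspecified, which is why \eqref{eq:Rd} is an inequality. Call $(\bar q,w)\in\R^N_+\times P$ a \emph{partial solution} if, for every $\ell$, we have $x_\ell(\bar q)\in\{0,1\}$ and $w_{[\ell]}=x_\ell(w)\bar q_{[\ell]}$.

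\begin{lemma}\label{lem:complete}
Let $(\bar q^s,w^s)$ be finitely many partial solutions, with weights $\mu_s\ge0$ that sum to one. If $q\in Q$ and $q\ge\sum_s\mu_s\bar q^s$, then $(q,\sum_s\mu_sw^s)\in\conv(S(P))$.
\end{lemma}

\begin{proof}
We may assume that all weights are positive. Put $r=q-\sum_s\mu_s\bar q^s\ge0$. Then $x_\ell(r)$ is the total weight of the indices $s$ with $\bar q^s_{[\ell]}=0$. For each such $s$, pool $\ell$ is idle at $w^s$, and we replace $\bar q^s_{[\ell]}$ by $r_{[\ell]}/x_\ell(r)$. If there is no such $s$, then $r_{[\ell]}=0$. Doing this for all pools gives points $(q^s,w^s)\in S(P)$ with $\sum_s\mu_sq^s=q$.
\end{proof}

We also need a standard decomposition of $2\times2$ matrices.

\begin{lemma}\label{lem:rank1}
Let $M\succeq0$ have order two, and let $c_1,\dots,c_k\in\R^2$ satisfy $c_g^\top Mc_h\ge0$ for all $g,h$. Then $M$ is a sum of two matrices $pp^\top$, where each $p$ satisfies $c_h^\top p\ge0$ for all $h$.
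\end{lemma}

\begin{proof}
Write $M=GG^\top$ with $G\in\R^{2\times2}$. The planar vectors $G^\top c_h$ have nonnegative inner products, so they lie in a sector of angle $\pi/2$. Hence there is an orthogonal matrix $O$ with $O^\top G^\top c_h\ge0$ for all $h$. Take the two columns of $GO$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:in1}
Every extreme point $(q,w)$ of $\conv(S(P_\gamma))$ belongs to $R_\gamma$.
\end{lemma}

\begin{proof}
Put $t_\ell=\gamma^\top q_{[\ell]}$. The injective affine map $x\mapsto(q,\sum_\ell x_\ell q_{[\ell]})$ sends the polytope
\[
\Bigl\{x\ge0 : \sum_\ell x_\ell\le1,\ \sum_\ell t_\ell x_\ell\le0\Bigr\}
\]
into $S(P_\gamma)$, so $x(w)$ is a vertex of this polytope. It therefore has at most two positive entries.

\emph{Case (a): at most one positive entry.} Take $v=w$ and let all matrices be zero. Then \eqref{eq:R} holds, because $\gamma^\top w\le0$ and $w\le q$.

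\emph{Case (b): two positive entries, in pools $\ell$ and $\ell'$.} Both constraints of the polytope are tight, and they are linearly independent on these two coordinates. Hence $t_\ell$ and $t_{\ell'}$ are nonzero. By part 2 of Lemma~\ref{lem:ext}, we may assume that $q_{[\ell']}=e_j$ for some stream $j$, and that $p=q_{[\ell]}$ is supported in a block $B$. Since $\gamma_j=t_{\ell'}\ne0$, we have $(B,j)\in\mathcal A$. With $\theta=x_\ell(w)$,
\[
w=\theta p+(1-\theta)e_j,\qquad \theta\,\gamma^\top p+(1-\theta)\gamma_j=0 .
\]
Take $M^{Bj}=\theta pp^\top$, and let $v$ and all other matrices be zero. Then $a^{Bj}=\theta p$ and $b^{Bj}=(1-\theta)p$, so \eqref{eq:Ra}--\eqref{eq:Rc} and \eqref{eq:Re} hold. Finally, $q\ge p+e_j$ gives $q-w\ge(1-\theta)p+\theta e_j$, which is \eqref{eq:Rd}.
\end{proof}

\begin{lemma}\label{lem:out1}
$R_\gamma\subseteq\conv(S(P_\gamma))$.
\end{lemma}

\begin{proof}
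Take a solution of \eqref{eq:R}. We construct weighted partial solutions $(\bar q^s,w^s)$, each with $\one^\top w^s=1$.

For each pool with $v_{[\ell]}\ne0$, take $\bar q^s=w^s=v_{[\ell]}/x_\ell(v)$ with weight $\mu_s=x_\ell(v)$. This is a partial solution by \eqref{eq:Rb}.

Next let $(B,j)\in\mathcal A$. Apply Lemma~\ref{lem:rank1} on the coordinates in $B$, with the two unit vectors and the restriction of $-\gamma/\gamma_j$. Its hypotheses follow from \eqref{eq:Ra}. It shows that $M^{Bj}$ is a sum of at most two matrices $\rho\,pp^\top$, where $\rho>0$, $p$ is a probability vector supported in $B$, and $\tau=-\gamma^\top p/\gamma_j\ge0$. When $|B|=1$, this is immediate from \eqref{eq:Ra}. For each such term, take
\[
\bar q^s=p+e_j,\qquad w^s=\frac{p+\tau e_j}{1+\tau},\qquad \mu_s=\rho(1+\tau).
\]
This is a partial solution, since $\gamma^\top w^s=0$ and $j$ lies outside the pool of $B$. The term contributes $a=\rho p$ to $a^{Bj}$ and $b=\rho\tau p$ to $b^{Bj}$, and
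\[
\mu_sw^s=a+(\one^\top b)e_j,\qquad \mu_s(\bar q^s-w^s)=b+(\one^\top a)e_j .
\]

Summing over all $s$, we get $\sum_s\mu_sw^s=w$ from \eqref{eq:Rc} and $\sum_s\mu_s\bar q^s\le q$ from \eqref{eq:Rd}. The total weight is $\one^\top w\le1$. Give the remaining weight to the partial solution $(0,0)$ and apply Lemma~\ref{lem:complete}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:edges}}\label{sec:pfedges}

For a curved edge $E$ and a probability vector $\alpha\in\R^2$, put $M^E(\alpha)=\alpha\alpha^\top/(\alpha^\top\xi^E)$. Then
\begin{equation}\label{eq:Malpha}
M^E(\alpha)\,\xi^E=\alpha,\qquad M^E(\alpha)\,\one=\alpha/(\alpha^\top\xi^E).
\end{equation}
Moreover, the pair
\begin{equation}\label{eq:arc}
\bigl(W^E\alpha/(\alpha^\top\xi^E)+c^E,\ V^E\alpha\bigr)
\end{equation}
is a partial solution. When $\alpha>0$, its first component is $\bar q(V^E\alpha)$.

\begin{lemma}\label{lem:in2}
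If $(q,w)$ is an extreme point of $\conv(S(P))$ and at most one pool is mixing at $w$, then $(q,w)\in R(P)$.
\end{lemma}

\begin{proof}
We have $q\ge\bar q(w)$. If $w$ is a vertex of $P$, take $\lambda_w=1$ and let all other auxiliary variables be zero. Otherwise, by part 1 of Lemma~\ref{lem:ext}, $w$ lies in the relative interior of an edge $E$, and exactly one pool $\ell$ is mixing.

Suppose that pool $\ell$ is idle at an endpoint of $E$. Then $\bar q$ is constant on the relative interior of $E$. So $(q,w')\in S(P)$ for all $w'\in E$ near $w$, which contradicts extremality. Thus $E$ is curved. Write $w=V^E\alpha$, take $M^E=M^E(\alpha)$, and let all other auxiliary variables be zero. By \eqref{eq:Malpha}, this satisfies \eqref{eq:RP}.
\end{proof}

\begin{lemma}\label{lem:out2}
For every polytope $P\subseteq\R^N_+$, we have $R(P)\subseteq\conv(S(P))$.
\end{lemma}

\begin{proof}
Take a solution of \eqref{eq:RP}. By Lemma~\ref{lem:rank1} with the two unit vectors, each $M^E$ is a sum of terms $\mu M^E(\alpha)$ with $\mu\ge0$. Assign weight $\mu$ to the partial solution \eqref{eq:arc} for each term, and weight $\lambda_v$ to $(\bar q(v),v)$ for each vertex. By \eqref{eq:Malpha}, the three lines of \eqref{eq:RP} say that the weights sum to one, that the flows average to $w$, and that the compositions average to at most $q$. Lemma~\ref{lem:complete} applies.
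\end{proof}

\subsection{Comparison with Single-Pool Relaxations}

For any pool, aggregating the variables as in \cite{LDLS} maps $S(P_\gamma)$ linearly into the corresponding set $T$. So $R_\gamma$ implies the inequalities of \cite{LDLS} for all pools at once. It can be strictly stronger, even when the inputs are not aggregated. To see this, take $N_1=\{1,2\}$, $N_2=\{3,4\}$, $\gamma=(-1,-2,1,2)$, and
\[
\hat w=(\tfrac14,\tfrac14,\tfrac14,\tfrac14),\qquad \hat q=(\tfrac12,\tfrac12,\tfrac38,\tfrac58).
\]
We have two decompositions of $\hat w$ into points of $P_\gamma$:
\[
\hat w=\tfrac12(\tfrac12,0,\tfrac12,0)+\tfrac12(0,\tfrac12,0,\tfrac12)
=\tfrac38(\tfrac23,0,0,\tfrac13)+\tfrac38(0,\tfrac13,\tfrac23,0)+\tfrac14(0,\tfrac12,0,\tfrac12).
\]
The compositions of pool 1 in the first average to $\hat q_{[1]}$. Those of pool 2 in the second average to $\hat q_{[2]}$. So $(\hat q,\hat w)$ satisfies every convex relaxation that treats one pool exactly and the remaining streams as direct arcs.

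Both $\one^\top w\le1$ and $\gamma^\top w\le0$ are tight at $\hat w$. They would therefore be tight at every point of $S(P_\gamma)$ used in a convex combination for $(\hat q,\hat w)$. At such a point, $x_1+x_2=1$ and $x_1(1+q_2)=x_2(1+q_4)$, so that
\[
q_4-q_2-3(x_1-x_2)=\frac{q_2(1-q_2)-q_4(1-q_4)}{2+q_2+q_4}\le\frac{q_2(1-q_2)}{2+q_2}\le\frac19 .
\]
The last step holds because $9q_2^2-8q_2+2>0$. At $(\hat q,\hat w)$ the left-hand side equals $1/8$, so $(\hat q,\hat w)\notin R_\gamma$.

\section{Limits of Conic Representation}\label{sec:limits}

It is natural to hope that $\conv(S(P))$ always has an SOC formulation, and a small one when $P=P_\Gamma$. The next three theorems refute this. They are proved after two preliminary lemmas.

\begin{theorem}\label{thm:size}
For every $r\ge2$, there is an instance with one proper pool, $K=\binom{r+1}{2}+2$ attributes, and $K+1$ streams for which every SOC formulation of $\conv(S(P_\Gamma))$ has size at least $7^{-1/2}(9/7)^{r/2}$.
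\end{theorem}

\begin{theorem}\label{thm:nosoc}
Let $N_1=\{1,2,3\}$ and $N_2=\{4,5\}$.
\begin{enumerate}
\item The set $\conv(S(P))$ has no SOC formulation for
\[
P=\{w\in\R^5_+ : \one^\top w\le4,\ w_1\le1,\ w_4\le1,\ w_2+w_5\le1\}.
\]
\item With one additional direct arc, there is a matrix $\Gamma$ with three rows for which $\conv(S(P_\Gamma))$ has no SOC formulation.
\end{enumerate}
\end{theorem}

The polytope in part 1 consists of a product capacity and the supply limits of three inputs, one of which feeds both pools. Further pools can be added to either instance, because making them idle defines a face of the hull. With Theorem~\ref{thm:edges}, this gives the classification by the number of pools stated in Section~\ref{sec:intro}.

\begin{theorem}\label{thm:nosdp}
There is an instance with $70$ proper pools and $144$ attributes for which $\conv(S(P_\Gamma))$ has no semidefinite formulation.
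\end{theorem}

\subsection{Preliminary Results}

Attributes can simulate arbitrary linear constraints.

\begin{lemma}\label{lem:simulate}
Let $P$ be defined by $w\ge0$, by $\one^\top w\le C$ with $C>0$, and by $K$ further linear equations or inequalities. After adding one direct arc, there is a matrix $\Gamma$ with $K$ rows such that $\conv(S(P))$ is a linear image of an affine section of $\conv(S(P_\Gamma))$.
\end{lemma}

\begin{proof}
Let $w_0$ be the flow on the new arc. For each constraint $g^\top w\le\beta$ or $g^\top w=\beta$, introduce the attribute constraint
\[
g^\top w-(\beta/C)(w_0+\one^\top w)\le0 .
\]
Consider the face of $\conv(S(P_\Gamma))$ on which $w_0+\one^\top w=1$ and the attribute constraints that come from equations are tight. It is the convex hull of the points of $S(P_\Gamma)$ that it contains. Deleting the new arc and multiplying $w$ by $C$ maps these points onto $S(P)$.
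\end{proof}

The next lemma is the factorization theorem of \cite{GPT}, combined with generic smoothness as in \cite{SchShadows}.

\begin{lemma}\label{lem:local}
Let $\mathcal C$ have a semidefinite formulation. Let $U\subseteq\R^d$ be nonempty and open, and let $\phi:U\to\mathcal C$ be semialgebraic. Then there is a point $p\in U$ with the following properties. Let $\mathcal F$ be the set of affine functions $f$ with $f\ge0$ on $\mathcal C$ and $f(\phi(p))=0$.
\begin{enumerate}
\item For each $f\in\mathcal F$, the function $f\circ\phi$ is a finite sum of squares of smooth functions near $p$.
\item If the formulation is an SOC formulation, then there are finitely many positive semidefinite matrices such that, for every $f\in\mathcal F$, the Hessian of $f\circ\phi$ at $p$ is a nonnegative combination of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathcal C=\pi(\mathcal L\cap\mathcal K)$. Replace $\mathcal K$ by its smallest face containing $\mathcal L\cap\mathcal K$. This face is isomorphic to a product of positive semidefinite cones of no larger orders. So we may assume that $\mathcal L$ meets the interior of $\mathcal K$.

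For $z\in U$, let $M(z)=(M_1(z),\dots,M_k(z))$ be the element of least norm in $\mathcal L\cap\mathcal K$ with $\pi(M(z))=\phi(z)$. This map is semialgebraic, so it is smooth on a nonempty open set \cite{BCR}. Shrink that set so that each $M_h$ has constant rank on it, and choose $p$ in it. For $f\in\mathcal F$, the minimum of $f\circ\pi$ over $\mathcal L\cap\mathcal K$ is zero. By conic duality \cite{BN}, there are matrices $Z_h\succeq0$ such that $f\circ\pi$ agrees with $\sum_h\langle Z_h,\cdot\rangle$ on $\mathcal L$. Thus
\begin{equation}\label{eq:fact}
f(\phi(z))=\sum_h\langle Z_h,M_h(z)\rangle ,
\end{equation}
and each term is nonnegative and vanishes at $p$.

1. A smooth positive semidefinite matrix of constant rank can be written locally as $M_h=G_hG_h^\top$ with $G_h$ smooth. The terms in \eqref{eq:fact} are then the squared Frobenius norms of $Z_h^{1/2}G_h$.

2. If $M_h$ has rank zero near $p$, its term vanishes there. If it has full rank, then $Z_h=0$. In the remaining case $M_h(p)$ has order two and rank one. Then $Z_h=c_h\nu_h\nu_h^\top$ with $c_h\ge0$, where $\nu_h$ spans the kernel of $M_h(p)$ and does not depend on $f$. So near $p$, the function $f\circ\phi$ is a nonnegative combination of the fixed functions $\nu_h^\top M_h(z)\nu_h$. Each of these has a minimum at $p$, and hence a positive semidefinite Hessian there.
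\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

Fawzi and Parrilo \cite[Theorem 1]{FP} proved that, for $r\ge2$, every SOC formulation of the correlation polytope $\mathrm{COR}(r)=\conv\{bb^\top:b\in\{0,1\}^r\}$ has size at least $7^{-1/2}(9/7)^{r/2}$.

Take one pool with flows $w_1,w_2$, and direct arcs with flows $y_{ij}=y_{ji}$ for $1\le j\le i\le r$. Write $y_i=y_{ii}$ and $\rho_i=8^{i-r-1}$, and put
\[
A=\sum_i\rho_iy_i,\qquad Y=\sum_{i,j}\rho_i\rho_jy_{ij}.
\]
Let $P$ be defined by nonnegativity and the $\binom{r+1}{2}+2$ constraints
\[
y_i\le1,\qquad y_{ij}\ge y_i+y_j-1\ \ (j<i),\qquad w_1=Y,\qquad w_1+w_2=A .
\]
Since $Y\le A\le1/7$ on $P$, this is a polytope, and a large product capacity is redundant.

Put $\delta_i=\min\{y_i,1-y_i\}$. On $P$ we have $y_i(1-y_i)\ge\delta_i/2$ and, for $j<i$,
\[
y_{ij}-y_iy_j\ge-\min\{y_iy_j,(1-y_i)(1-y_j)\}\ge-\delta_i .
\]
Since $\sum_{j<i}\rho_j\le\rho_i/7$, it follows that
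\[
Y-A^2=\sum_i\rho_i^2y_i(1-y_i)+2\sum_{j<i}\rho_i\rho_j(y_{ij}-y_iy_j)\ge\Bigl(\frac12-\frac27\Bigr)\sum_i\rho_i^2\delta_i\ge0 .
\]
If $Y=A^2$, then all $y_i$ are binary. In that case $y_{ij}\ge y_iy_j$ for all $j<i$, and the same identity forces $y_{ij}=y_iy_j$.

On $S(P)$ we have $q_1A=Y\ge A^2$ and $q_1\ge0$, so the linear inequality $q_1\ge A$ is valid. If it is tight, then $Y=A^2$, so $(y_{ij})=bb^\top$ for a binary vector $b$. Conversely, each such matrix extends to a point of $S(P)$ with $q_1=A$, $w_1=A^2$, and $w_2=A-A^2$. So a face of $\conv(S(P))$ projects onto $\mathrm{COR}(r)$. Lemma~\ref{lem:simulate} and the bound of \cite{FP} complete the proof. \qed

\subsection{Proof of Theorem~\ref{thm:nosoc}}

Part 2 follows from part 1 and Lemma~\ref{lem:simulate}. For part 1, let $\mathcal C$ be the face of $\conv(S(P))$ on which the three supply limits are tight. The points of $S(P)$ in this face are determined by the two throughputs $x=x_1(w)$ and $y=x_2(w)$. They are the points $\phi(x,y)=(q,w)$ with
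\[
w=(1,\ 2-y,\ x+y-3,\ 1,\ y-1),\qquad q=w_{[1]}/x+w_{[2]}/y,
\]
where $(x,y)$ ranges over $D=\{1\le y\le2,\ 3\le x+y\le4\}$. Note that $q_1=1/x$, $2q_1-q_2=y/x$, and $q_4=1/y$. So every function in the span of
\begin{equation}\label{eq:span}
1,\quad x,\quad y,\quad 1/x,\quad y/x,\quad 1/y
\end{equation}
has the form $f\circ\phi$ with $f$ affine.

Suppose that $\mathcal C$ has an SOC formulation. Apply Lemma~\ref{lem:local} on the interior of $D$ to obtain a point $p=(p_1,p_2)$. Put $\xi=x-p_1$ and $\eta=y-p_2$. For $\theta>0$, define
\[
g_\theta=\frac{\eta^2}{y}+\frac{2\theta\,\xi\eta}{x}+\frac{2\theta^2\xi^2}{x}
=\frac2x\Bigl(\theta\xi+\frac\eta2\Bigr)^2+\Bigl(\frac1y-\frac1{2x}\Bigr)\eta^2 .
\]
Expanding the first expression shows that $g_\theta$ lies in the span of \eqref{eq:span}. The second shows that $g_\theta\ge0$ on $D$, since $y\le2\le2x$ there. Also $g_\theta(p)=0$. Hence $g_\theta=f\circ\phi$ for some $f\in\mathcal F$. The Hessian $H$ of $g_\theta$ at $p$ has
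\[
H_{11}=4\theta^2/p_1,\qquad H_{12}=2\theta/p_1 .
\]

A positive semidefinite matrix whose $(1,1)$ entry is zero also has a zero $(1,2)$ entry. So there is a constant $\kappa$ such that each of the finitely many matrices in part 2 of Lemma~\ref{lem:local} satisfies $|H_{12}|\le\kappa H_{11}$. Their nonnegative combinations satisfy the same inequality. This gives $2\theta\le4\kappa\theta^2$ for all $\theta>0$, which is false for small $\theta$. Thus $\mathcal C$ has no SOC formulation, and neither does $\conv(S(P))$. \qed

\subsection{Proof of Theorem~\ref{thm:nosdp}}

Hilbert \cite{Hilbert} showed that some nonnegative quartic form in four variables is not a sum of squares. The cone of sums of squares is closed, so we can fix such a form $H$ with $H(z)\ge\delta\|z\|^4$ for some $\delta>0$.

Let $\Lambda=\{a\in\mathbb Z^4_+:\one^\top a\le4\}$, which has $70$ elements. Consider the functions $\psi_a(z)=1/(1+a^\top z)$ for $a\in\Lambda$. For $\alpha\in\Lambda$, the Taylor coefficient of $z^\alpha$ in $\psi_a$ at the origin is $a^\alpha$ times a nonzero constant that depends only on $\alpha$. The matrix $(a^\alpha)_{a,\alpha\in\Lambda}$ is invertible. Indeed, the polynomials $\prod_i\binom{a_i}{\alpha_i}$ form a basis of the polynomials in $a$ of degree at most four, and their values on $\Lambda$ form a triangular matrix with unit diagonal.

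By continuity, for each $p$ in a small cube $[0,\epsilon_0]^4$, there is a linear combination $g_p$ of the $\psi_a$ whose Taylor polynomial of degree four at $p$ is $H(z-p)$. Its coefficients are bounded uniformly in $p$. By Taylor's theorem, there is a constant $\kappa$ such that
\[
g_p(z)\ge\delta\|z-p\|^4-\kappa\|z-p\|^5\qquad\text{for all }p,z\in[0,\epsilon_0]^4 .
\]
So we can fix $\epsilon>0$ such that $g_p\ge0$ on $D=[0,\epsilon]^4$ for every $p\in D$.

Take four direct arcs with flows $z$, and one pool with two streams for each $a\in\Lambda$. Let $P$ be defined by nonnegativity and the $144$ constraints
\[
z_i\le\epsilon\ \ (i=1,\dots,4),\qquad w_{a,1}=1,\quad w_{a,2}=a^\top z\ \ (a\in\Lambda).
\]
A large product capacity is again redundant. We have $S(P)=\phi(D)$ for a rational map $\phi$ with $q_{a,1}=\psi_a(z)$.

Suppose that $\conv(S(P))$ has a semidefinite formulation, and let $p$ be the point given by Lemma~\ref{lem:local} on the interior of $D$. Then $g_p=f\circ\phi$ for some $f\in\mathcal F$, so $g_p$ is a sum of squares of smooth functions near $p$. Since $g_p=O(\|z-p\|^4)$, each of these functions is $O(\|z-p\|^2)$. Comparing terms of degree four expresses $H$ as a sum of squares of quadratic forms, a contradiction. Lemma~\ref{lem:simulate} transfers the conclusion to an instance with $144$ attributes. \qed

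\section{Conclusions}\label{sec:conclusions}

For one product and one attribute, the convex hull can be written down with all pools and inputs present. Adding \eqref{eq:R} to the McCormick relaxation for every product and attribute gives a second-order cone program of polynomial size. It is at least as strong as the relaxation of \cite{LDLS}, and it cuts off further points in some instances. We have not tested it computationally. Once there are two pools, the approach cannot be extended in general to three attributes or to input supply limits, because no SOC formulation need exist.

We could not decide whether $\conv(S(P_\Gamma))$ always has an SOC formulation when there are exactly two attributes and several pools. The argument of Lemma~\ref{lem:ext} then allows two mixing pools. This leads to the surface $(x,y,L_1/x,L_2/y)$ over a polygon, where $L_1$ and $L_2$ are affine functions of $(x,y)$. The Hessians of affine functions restricted to this surface span at most a plane at each point, so the test in part 2 of Lemma~\ref{lem:local} gives no obstruction there. A different idea is needed for this case.

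\begin{thebibliography}{99}

\bibitem{Averkov} G. Averkov, \emph{Optimal size of linear matrix inequalities in semidefinite approaches to polynomial optimization}, SIAM J. Appl. Algebra Geom., 3 (2019), pp.~128--151.

\bibitem{Balas} E. Balas, \emph{Disjunctive programming: Properties of the convex hull of feasible points}, Discrete Appl. Math., 89 (1998), pp.~3--44.

\bibitem{BN} A. Ben-Tal and A. Nemirovski, \emph{Lectures on Modern Convex Optimization}, SIAM, 2001.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CM} F. Ceccon and R. Misener, \emph{Solving the pooling problem at scale with extensible solver GALINI}, arXiv:2105.01687, 2021.

\bibitem{CMZ} Y. Chen, C. T. Maravelias, and X. Zhang, \emph{Tightening discretization-based MILP models for the pooling problem using upper bounds on bilinear terms}, arXiv:2207.03699, 2022.

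\bibitem{DKS} S. S. Dey, B. Kocuk, and A. Santana, \emph{A study of rank-one sets with linear side constraints and application to the pooling problem}, arXiv:1902.00739, 2019.

\bibitem{Fawzi} H. Fawzi, \emph{On representing the positive semidefinite cone using the second-order cone}, Math. Program., 175 (2019), pp.~109--118.

\bibitem{FP} H. Fawzi and P. A. Parrilo, \emph{Exponential lower bounds on fixed-size psd rank and semidefinite extension complexity}, arXiv:1311.2571, 2013.

\bibitem{GPT} J. Gouveia, P. A. Parrilo, and R. R. Thomas, \emph{Lifts of convex sets and cone factorizations}, Math. Oper. Res., 38 (2013), pp.~248--264.

\bibitem{Haverly} C. A. Haverly, \emph{Studies of the behavior of recursion for the pooling problem}, ACM SIGMAP Bull., 25 (1978), pp.~19--28.

\bibitem{HLT} T. He, S. Liu, and M. Tawarmalani, \emph{Convexification techniques for fractional programs}, arXiv:2310.08424, 2023.

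\bibitem{Hilbert} D. Hilbert, \emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann., 32 (1888), pp.~342--350.

\bibitem{JK} M. Jalilian and B. Kocuk, \emph{Improved rank-one-based relaxations and bound tightening techniques for the pooling problem}, arXiv:2306.10810, 2023.

\bibitem{LDLS} J. Luedtke, C. D'Ambrosio, J. Linderoth, and J. Schweiger, \emph{Strong convex nonlinear relaxations of the pooling problem}, SIAM J. Optim., 30 (2020); arXiv:1803.02955.

\bibitem{Matsui} T. Matsui, \emph{NP-hardness of linear multiplicative programming and related problems}, J. Global Optim., 9 (1996), pp.~113--119.

\bibitem{OY} H.-J. Oh and B. Yang, \emph{On the convexification of a bilinearly constrained set with a common variable}, arXiv:2610.16116, 2026.

\bibitem{QG} I. Quesada and I. E. Grossmann, \emph{Global optimization of bilinear process networks with multicomponent flows}, Comput. Chem. Eng., 19 (1995), pp.~1219--1242.

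\bibitem{SD} A. Santana and S. S. Dey, \emph{The convex hull of a quadratic constraint over a polytope}, SIAM J. Optim., 30 (2020); arXiv:1812.10160.

\bibitem{SchShadows} C. Scheiderer, \emph{Spectrahedral shadows}, SIAM J. Appl. Algebra Geom., 2 (2018), pp.~26--44.

\bibitem{SchPlane} C. Scheiderer, \emph{Second-order cone representation for convex subsets of the plane}, arXiv:2004.04196, 2020.

\bibitem{TS} M. Tawarmalani and N. V. Sahinidis, \emph{Convexification and Global Optimization in Continuous and Mixed-Integer Nonlinear Programming}, Kluwer, 2002.

\end{thebibliography}

\end{document}
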